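# Optimal Query Complexity of Persistence Statistics in Sparse Graph Zigzags

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $F_\phi$ be a weighted sum of bar lifetimes in the zigzag of $m$ graphs on $n$ vertices. Xin bounded the number of snapshot queries needed to estimate $F_\phi$ and asked whether fixed power weights become easier under a sparsity promise $F_\phi\le K$. We show that they do. For the weight $x^r$, $r\ge2$, and error $\varepsilon n$, the quantum query complexity is
$$\widetilde\Theta\Big(\varepsilon^{-1}\sqrt{(K+n)\big(1+m(K/n^2)^{1/(r-1)}\big)}\Big),$$
where the previous upper bound was $\widetilde O(\varepsilon^{-1}\sqrt{(K+n)m})$.

More generally, we determine the quantum and the randomized complexity, up to logarithmic factors, for probability generating weights. No leakage promise is needed, and $K$ may be smaller than $n$. The algorithms rest on one observation: outside a spanning tree, the total cost of verifying edges is controlled by degree-two total persistence.

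## 1. Introduction

The zigzag barcode of a graph sequence $G_1,\dots,G_m$ lists its independent cycles and the times during which each survives. Xin [Xin] studied how many adjacency bits must be read to estimate a weighted sum of these lifetimes. Those algorithms budget for a search through all $m$ snapshots whenever they test an edge. We determine how much of this cost is necessary.

**The statistics.** For a probability generating function (PGF) $\phi$ without constant term, put $F_\phi=\sum_b\phi(\ell_b/m)$, where $\ell_b$ is the lifetime of bar $b$. The task is to estimate $F_\phi$ within $\Delta=\varepsilon n$, given that $F_\phi\le K$. The upper bounds in [Xin] are
$$\widetilde O\big(\sqrt{m(K+n)}/\varepsilon\big)\ \text{ quantum},\qquad \widetilde O\big(m\min\{n^2,(K+n)/\varepsilon^2\}\big)\ \text{ randomized}.$$
They are proved optimal there for fixed powers on dense inputs. They are also proved optimal for $K\ge256n$ under a leakage promise, which a power weight meets only at logarithmic degree. The sparse case of fixed powers is that paper's main open question.

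**The key idea.** The statistic is the mean circuit rank of the intersection graph of a random time window. To test an edge, read its snapshots outward from a random time in the window and stop at the first zero. This is expensive only if the edge lives long. Long-lived edges either lie in a forest or create long-lived cycles, and the promise limits the cycles. Our quantum estimator pays for only about $K$ of the forest edges.

**Results.** Write $N=\binom n2$.

**Theorem 1.1** (Informal; Corollary 6.1). *For $\phi(x)=x^r$ with $r\ge2$, put $\Lambda=1+m(K/N)^{1/(r-1)}$ and $\kappa=\min\{K/\Delta^2,(K/\Delta^2)^{1/r}\}$. The quantum and randomized complexities are*
$$\widetilde\Theta\big(\sqrt{(K+n)\Lambda}/\varepsilon\big)\qquad\text{and}\qquad\widetilde\Theta\big(n^2\min\{m,\kappa\Lambda\}+mn\min\{1,\kappa\}\big).$$

For example, take $r=2$, $K=m=n$ and a small constant $\varepsilon$. The quantum bound drops from $\widetilde O(n)$ to $\widetilde\Theta(\sqrt n)$, and the randomized bound drops from $\widetilde O(n^2)$ to $\widetilde\Theta(n)$.

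**Theorem 1.2** (Informal; Theorem 5.1). *Let $\phi$ be any PGF weight and let $\alpha$ be the mass of its nonlinear terms. The quantum complexity is*
$$\widetilde\Theta\big(\sqrt{(K+n)(n^2+\alpha^2mV)}/\Delta\big),$$
*where $V$ is an explicit bound on the degree-two total persistence that the promise permits. The randomized complexity is an explicit sum of three terms.*

**Contributions.** (i) Polynomially faster estimators in both models. (ii) A randomized estimator that combines exact computation on long windows with sampling on short ones, which is optimal at high precision. (iii) Matching lower bounds without the leakage promise, including the range $K<n$.

**Scope and organization.** We count queries only and make no claim about gate counts. Section 2 defines the parameters, and Sections 3–6 state the results. Sections 7 and 8 discuss earlier work and what remains open. The appendices contain the full proofs.

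## 2. Problem Setup

**Oracle and statistics.** A query $(t,e)$ reveals whether the pair $e$ is an edge of $G_t$. Quantum algorithms may query in superposition. A *window* is an interval $I\subseteq[m]$, and $G_I=\bigcap_{t\in I}G_t$. We write $[t,t']$ for the window between $t$ and $t'$, in either order. The circuit rank is denoted by $\beta$.

Let $x_b$ be the fraction of snapshots in the support of a degree-one bar $b$ of the zigzag $G_1\leftarrow G_1\cap G_2\to G_2\leftarrow\cdots$. Let $\phi(x)=\mathbb E[x^R]$ for a finitely supported integer $R\ge1$. Set
$$F=F_\phi=\sum_b\phi(x_b),\qquad S_r=\sum_bx_b^r.$$

We use the following result of [Xin].

**Fact 2.1** (Random-extrema identity). *Draw $R$, then independent uniform $T_1,\dots,T_R\in[m]$, and let $I=[\min_i T_i,\max_i T_i]$. Then $F_\phi=\mathbb E\,\beta(G_I)$. In particular,*
$$mS_1=\sum_t\beta(G_t),\qquad m^2S_2=\sum_{t,t'}\beta(G_{[t,t']}).$$

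Let $1\le\Delta\le K\le N$. We write $\mathsf Q$ and $\mathsf R$ for the worst-case quantum and randomized query complexities of estimating $F$ within $\Delta$, with probability $2/3$, under the promise $F\le K$. Tildes hide factors polylogarithmic in $nm$. All hidden constants are independent of $\phi$.

**Parameters of a weight.** Separate the linear term:
$$\phi(x)=ax+\psi(x),\qquad \alpha=1-a=\psi(1),\qquad \gamma(x)=\psi(x)/x .$$
The function $\gamma$ is nondecreasing, and $\gamma(cx)\le c\gamma(x)$ for $0\le c\le1$. Define
$$M=\min\{N,K/a\},\qquad \theta=K/M=\max\{K/N,a\},$$
$$x_*=\max\{x\in[0,1]:\gamma(x)\le\theta\},\qquad V=Mx_*,$$
with $M=N$ if $a=0$. Informally, the promise allows about $M$ cycles at a time, and they can all be chopped into pieces of relative length $x_*$.

Precision enters through
$$\kappa=\begin{cases}K/\Delta^2,&\Delta^2\ge K,\\ 1/\phi^{-1}(\Delta^2/K),&\Delta^2<K.\end{cases}$$
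Put $y=\min\{1,1/\kappa\}$. Then $\phi(y)=\min\{1,\Delta^2/K\}$ and $\kappa\le K/\Delta^2$.

## 3. Verification Costs from Second Moments

**Lemma 3.1** (Moment bounds). *We have $K\le V\le M$. If $F\le K$, then $S_1\le M$ and $S_2\le2V$.*

A *pivoted window* is a pair $(I,t)$ with $t\in I$. List $I$ as $t_1=t,t_2,\dots$ by distance from $t$, breaking ties to the left. The *cost* $c_e$ of a pair $e$ is the least $j$ with $e\notin G_{t_j}$, or $|I|$ if there is no such $j$. Reading in this order decides membership in $H=G_I$ with $c_e$ queries.

Run Kruskal's algorithm on the complete graph, scanning first the edges of $H$ and then the other pairs by decreasing cost. Call the resulting spanning tree $\mathcal T$, and put
$$\widehat H=H\cup\mathcal T,\qquad w=\sum_{e\notin\mathcal T}c_e.$$
These objects appear only in the analysis.

**Lemma 3.2** (Cost outside a tree). *For every pivoted window,*
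$$\beta(\widehat H)=\beta(H),\qquad w\le N+\sum_{t'\in I}\beta(G_{[t,t']}),\qquad \sum_ec_e\le w+n|I|.$$

The first sampled time $T_1$ is a uniformly distributed pivot for the window of Fact 2.1. With this pivot, $\mathbb Ew\le N+mS_2$ for every weight.

## 4. Quantum and Classical Estimators

**Proposition 4.1** (Mean circuit rank). *Suppose a known distribution on pivoted windows satisfies $|I|\le h$, $\mathbb E\beta(G_I)\le K$ and $\mathbb Ew\le W$, where $W\ge N$. For $\Delta\ge1/2$, the mean $\mathbb E\beta(G_I)$ can be estimated within $\Delta$, with probability $0.99$, using*
$$\widetilde O\big(\sqrt{(K+n)(W+hK)}/\Delta\big)\ \text{ quantum}\quad\text{or}\quad\widetilde O\big(K(W+hn)/\Delta^2\big)\ \text{ randomized queries.}$$

*Proof sketch.* Mark about $\min\{K,n\}$ random vertices and identify them. The circuit rank is determined by the number of edges that now close a cycle and the number of marked components. Both have mean $O(K)$. An edge that closes no cycle is certified by a cut, and small-to-large merging bounds the total cost of these cuts. The quantum algorithm detects a cut without finding it, so the analysis may choose cuts that avoid most of $\mathcal T$. ∎

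**Theorem 4.2** (Two-moment estimator). *Given bounds $K\ge F$ and $V'\ge S_2$, the statistic can be estimated within $\Delta$ using*
$$\widetilde O\Big(\frac{\sqrt{(K+n)(N+\alpha^2mV')}}{\Delta}\Big)\ \text{ quantum}\quad\text{or}\quad\widetilde O\Big(\frac{K\,(N+\alpha^2m(V'+n))}{\Delta^2}\Big)\ \text{ randomized queries.}$$

**Theorem 4.3** (High-precision randomized estimator). *If $1<\kappa<m/2$, then*
$$\mathsf R=\widetilde O\big(N\kappa+m\min\{M,\kappa V\}+mn\big).$$

*Proof sketch.* Windows longer than about $m/\kappa$ are computed exactly by reading outward from a random grid of times. The remaining windows have total probability $O(\kappa\Delta^2/K)$ and are sampled. ∎

**Corollary 4.4** (No supplied bounds). *Without any promise, a quantum algorithm estimates $F$ within $\Delta$ and, with probability at least $2/3$, both succeeds and uses only*
$$\widetilde O\big(\sqrt{(F+n+\Delta)(N+m(S_2+\Delta))}/\Delta\big)\ \text{ queries.}$$

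## 5. Matching Bounds at Every Density

**Theorem 5.1** (Classification). *Let $\phi$ be any PGF weight, let $m\ge1$, and suppose $2^{22}\le K\le N$ and $1\le\Delta\le\alpha K/1024$. Then*
$$\mathsf Q=\widetilde\Theta\Big(\frac{\sqrt{(K+n)(N+\alpha^2mV)}}{\Delta}\Big),$$
$$\mathsf R=\widetilde\Theta\Big(N\min\{m,\kappa\}+m\min\{M,\alpha^2\kappa V\}+mn\min\{1,\alpha^2\kappa\}\Big).$$
*The lower bounds lose no logarithmic factors.*

*Proof sketch.* The upper bounds follow from Lemma 3.1 and Section 4. For the lower bounds we hide persistent cycles among decoys that are interrupted about once every $mx_*$ snapshots. The promise can afford about $M$ such decoys.

The three randomized terms are the costs of finding occupied time slots, rejecting decoys, and verifying long cycles. For $K<n$, the quantum bound also needs a parity construction, in which a few long cycles depend on many hidden bits. ∎

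The condition on $\Delta$ says that the nonlinear part of the weight is visible at the requested precision. Remark 6.3 treats the opposite case.

## 6. Weight Functions and Special Cases

**Corollary 6.1** (Powers). *The formulas of Theorem 1.1 hold uniformly in $r\ge2$ whenever $2^{22}\le K\le N$ and $1\le\Delta\le K/1024$.*

*Proof.* Substitute $\alpha=1$, $M=N$ and $x_*=(K/N)^{1/(r-1)}$ in Theorem 5.1. ∎

For $K\ge n$, the quantum complexity is therefore below $\sqrt{mK}/\varepsilon$ by a factor of about $\min\{m,(N/K)^{1/(r-1)}\}^{1/2}$. This answers the first open question of [Xin].

**Corollary 6.2.** *Assume the hypotheses of Theorem 5.1.*

1. *For the uniform-window weight $(x+mx^2)/(m+1)$, we have $\mathsf Q=\widetilde\Theta(\sqrt{(K+n)(n^2+mK)}/\Delta)$.*
2. *If $K\ge n$ and $\phi(1/2)\le K/(2N)$ with $K\le N/2$, then $\mathsf Q=\widetilde\Theta(\sqrt{mK}/\varepsilon)$ and $\mathsf R=\widetilde\Theta(m\min\{n^2,K/\varepsilon^2\})$.*
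3. *For the circuit rank of a single graph, $\mathsf Q=\widetilde\Theta(n\sqrt{K+n}/\Delta)$ and $\mathsf R=\widetilde\Theta(n^2\min\{1,K/\Delta^2\})$.*

*Proof.* In (1), $\gamma(x)=\alpha x$ with $\alpha\ge1/2$, so $K\le V\le2K$. In (2), $a+\gamma(1/2)\le K/N\le 1/2$, so $M=N$ and $x_*,\alpha\ge1/2$. For (3), take $m=1$ and $\phi(x)=x^2$. ∎

The leakage promise of [Xin] implies $\phi(1/2)\le\Delta/(64\binom{n-1}2)$. Part (2) therefore contains the sparse theorem of that paper, over its whole parameter range.

**Remark 6.3** (Almost linear weights). Suppose $K\ge2^{22}$ and $2\alpha K\le\Delta\le K/1024$. Then
$$\mathsf Q=\widetilde\Theta\big(\sqrt{(K+n)N}/\Delta\big),\qquad \mathsf R=\widetilde\Theta\big(N\min\{m,K/\Delta^2\}\big).$$
Indeed, the nonlinear part is at most $\alpha K\le\Delta/2$ and can be omitted from the estimator of Theorem 4.2. The constructions with period $k=1$ in Appendix C need only $\Delta\le K/1024$. They give the lower bounds, because here $\phi(x)\ge x/2$.

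## 7. Related Work

**Persistence statistics.** Zigzag persistence is due to Carlsson and de Silva [CdS]. Dey and Hou [DH] compute graph barcodes in near-linear time from explicit updates. We take from [Xin] the query model, Fact 2.1, the star-with-chords construction, and the use of the adversary method for real outputs.

A later report [Sen, §10.33.32] announces quantum lower bounds for fixed powers as a script-checked claim. It also records a bound $\Omega(K\sqrt m/(\varepsilon n))$, and the upper bound it quotes is Xin's. We have seen only its summary, without the new formula, so we claim no priority for the counting lower bound of Appendix C.3 in the case of powers.

**Local graph algorithms.** Sampling estimators for component counts appear in [CRT, BKM], and local versions of Kruskal's algorithm appear in [LRR]. Searching from both ends of an edge in alternation goes back to Even and Shiloach [ES].

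**Quantum query primitives.** Lemma B.2 is the connectivity span program of [BR, JJKP], analyzed in the manner of [LMRSS]. We include a proof for completeness. DeLorenzo, Kimmel and Witter [DKW] detect cycles by placing each edge in series with a connectivity test, and our edge network refines theirs. Harmonic weights and truncation by running time come from work on variable-time algorithms [Amb10, HM, Jef].

The lower bounds adapt the adversary method [Amb02, Aar], approximate counting [NW], and the reduction from parity to connectivity in [DHHM].

## 8. Discussion and Open Problems

Verification cost depends on the weight through a single quantity, the second moment that the promise allows. Three questions remain.

1. Which logarithmic factors are necessary? Also, what happens for $\alpha K/1024<\Delta<2\alpha K$? In this constant-factor range our upper bounds hold, but we do not prove them optimal.
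2. Can the quantum estimator be implemented with gate count close to its query count?
3. Do the methods extend to higher homological degree? This second question of [Xin] is not addressed here.

## Appendix A. Proofs for Section 3

**Proof of Lemma 3.1.** Since $\gamma(x)\le x$, we have $\theta\le x_*\le1$, which gives $K\le V\le M$. The inequalities $S_1\le N$ and $aS_1\le F$ give $S_1\le M$.

Bars with $x_b\le x_*$ contribute at most $x_*S_1\le V$ to $S_2$. If some bar has $x_b>x_*$, then $\gamma(x_*)=\theta$. Because $\psi(x)/x^2$ is nondecreasing, such a bar satisfies $x_b^2\le x_*\psi(x_b)/\theta$. These bars contribute at most $x_*K/\theta=V$. ∎

**Proof of Lemma 3.2.** The tree $\mathcal T$ extends a spanning forest of $H$, so $\beta(\widehat H)=\beta(H)$.

Edges of $H$ have the maximum cost, so pairs are scanned in order of nonincreasing cost. Hence $\mathcal T$ contains a spanning forest of each graph $E_j=\{e:c_e\ge j\}$, and $w=\sum_{j=1}^{|I|}\beta(E_j)$. The first term is at most $N$. For $j\ge2$ we have $E_j\subseteq G_{[t,t_{j-1}]}$, and $\beta$ is monotone under inclusion.

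Finally, $\mathcal T$ has fewer than $n$ edges, each of cost at most $|I|$. ∎

## Appendix B. Proofs for Section 4

Medians of repeated runs reduce each failure probability to an inverse polynomial in $nm$. We use this without further comment.

### B.1 Two query primitives

**Lemma B.1** (Truncation). *A procedure outputs a bit $Z$ after a random number $T$ of queries, where $1\le T\le\operatorname{poly}(nm)$.*

1. *If it is quantum and $\mathbb E[ZT^2]\le B$, then $\widetilde O(\sqrt B/\eta)$ quantum queries estimate $\mathbb EZ$ within $\eta$.*
2. *If it is classical and $\mathbb E[ZT]\le B$, then $\widetilde O(B/\eta^2)$ classical queries suffice.*

*Proof.* For each power of two $\tau$, let $p_\tau=\Pr[Z=1,\ \tau/2<T\le\tau]$. Stopping the procedure after $\tau$ queries samples this event. In the quantum case, deferring measurements makes the sampler unitary. It suffices to estimate each $p_\tau$ within $\delta=\eta/O(\log nm)$.

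We have $p_\tau\le\bar p$, where $\bar p=4B/\tau^2$ in (1) and $\bar p=2B/\tau$ in (2). If $\min\{1,\bar p\}\le\delta$, answer zero.

Otherwise, in (1), use amplitude estimation. With $j$ iterations its error is at most $2\pi\sqrt{p_\tau}/j+\pi^2/j^2$ with probability at least $8/\pi^2$ [BHMT, Theorem 12]. Taking $j=\lceil10\sqrt{\bar p}/\delta\rceil$ gives error below $\delta$ at cost $O(j\tau)=O(\sqrt B/\delta)$.

In (2), Chebyshev's inequality shows that $O(\bar p/\delta^2)$ samples suffice, at total cost $O(B/\delta^2)$. ∎

A *network* is a known multigraph with a source and a sink. Each wire $f$ has a resistance $\omega_f>0$ and is labeled by an input bit. It is *closed* if that bit is one and *open* otherwise. Its conductance is $1/\omega_f$.

**Lemma B.2** (Network test). *For $\omega,\tau\ge1$, there is a test with $O(\sqrt{\omega\tau})$ quantum queries such that:*

- *if some closed source–sink path has resistance at most $\omega$, it accepts with probability at least $0.9$;*
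- *if some source–sink cut consists of open wires of total conductance at most $\tau$, it accepts with probability at most $0.1$.*

*Proof.* Orient the wires and use basis vectors $|0\rangle$ and $|f\rangle$. Let $\Pi_1$ project onto $|0\rangle$ and the closed wires. Let $\Pi_2$ project onto the vectors
$$v_\varphi=\operatorname{val}(\varphi)|0\rangle+\sum_f\varphi_f\sqrt{\omega_f/(9\omega)}\,|f\rangle,$$
where $\varphi$ ranges over source–sink flows in the entire network. The unitary $U=(2\Pi_1-1)(2\Pi_2-1)$ costs $O(1)$ queries.

Apply $U^i$ to $|0\rangle$, controlled on a uniform superposition over $0\le i<j$. Accept if the control is still in that superposition. The acceptance probability is $\|j^{-1}\sum_iU^i|0\rangle\|^2$.

For a unit flow along a closed path of resistance at most $\omega$, the vector $v_\varphi$ is fixed by $U$. It has $\langle v_\varphi|0\rangle=1$ and $\|v_\varphi\|^2\le10/9$. The test thus accepts with probability at least $0.9$.

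Given an open cut, put
$$\chi=|0\rangle-\sum_{f\in\text{cut}}\pm\sqrt{9\omega/\omega_f}\,|f\rangle,$$
with signs given by the direction of crossing. The net flow across the cut equals the flow value, so $\Pi_2\chi=0$. Also $\Pi_1\chi=|0\rangle$, and hence $\chi-U\chi=2|0\rangle$. The sum over $i$ telescopes, and the acceptance probability is at most $\|\chi\|^2/j^2\le(1+9\omega\tau)/j^2$. Take $j=\lceil4\sqrt{1+9\omega\tau}\rceil$. ∎

### B.2 Marks, sides and cuts

Put $\rho=\min\{1,K/n\}$. Give the vertices independent uniform labels in $[0,1]$, and let $A$ be the set of *marked* vertices, those with label at most $\rho$. Then $\mathbb E|A|\le K$.

Fix an order on pairs, and let $H_{<e}$ consist of the edges of $H$ before $e$. An edge $e\in H$ is *redundant* if its endpoints are connected in $H_{<e}$ once all marked vertices are identified. Let $X$ be the number of redundant edges. A *leader* is a marked vertex with the least label in its component of $H$.

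Join a new vertex to all of $A$, and insert those edges first. The redundant edges are exactly those that close cycles, so the enlarged graph has circuit rank $X$. Euler's formula gives
$$\beta(H)=X-|A|+\#\{\text{leaders}\}.\tag{1}$$
In particular, $X\le\beta(H)+|A|$.

If $e\in H$ is not redundant, it joins two components of $H_{<e}$, and at least one of them is unmarked. Its *side* $C_e$ is the unmarked one, or the smaller one if both are unmarked. Whenever a vertex lies in a side, its component either doubles in size or becomes marked for good. Therefore
$$\text{each vertex lies in at most }\nu=1+\log_2n\text{ sides.}\tag{2}$$
The same definitions and bounds apply to $\widehat H$.

**Lemma B.3** (Pruning). *Let $Y$ be a nonempty vertex set. Let $C_1,C_2,\dots$ be sets that are connected in $\widehat H$ and meet $Y$, with each vertex in at most $\nu$ of them. Then there are sets $U_i\supseteq C_i$ such that:*

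1. *$U_i\cap Y=C_i\cap Y$;*
2. *every edge of $\widehat H$ leaving $U_i$ also leaves $C_i$;*
3. *$\displaystyle\sum_i\sum_{f\text{ leaving }U_i}c_f\le2\nu w+\nu|I|\,(2\beta(H)+3|Y|)$, where $f$ ranges over all pairs.*

*Proof.* Repeatedly delete from $\widehat H$ vertices of degree one that are not in $Y$. The remaining graph $\Gamma$ is connected, contains $Y$, and has circuit rank $\beta(H)$. Its leaves lie in $Y$, so
$$\sum_{v\in\Gamma}\max\{0,\deg_\Gamma v-2\}\le2\beta(H)+|Y|.$$

Each deleted vertex lies in a tree hanging from one vertex of $\Gamma$. Let $U_i$ consist of $C_i\cap\Gamma$ and all trees hanging from it. Since $C_i$ is connected and meets $\Gamma$, we have $U_i\supseteq C_i$, and $C_i\cap\Gamma$ is connected. The edges of $\widehat H$ leaving $U_i$ are precisely the edges of $\Gamma$ leaving $C_i\cap\Gamma$. This proves (1) and (2).

By connectedness, there are at most $2+\sum_{v\in C_i\cap\Gamma}(\deg_\Gamma v-2)$ such edges. There are at most $\nu|Y|$ sets, so these edges number at most $\nu(2\beta(H)+3|Y|)$ in total. Each costs at most $|I|$.

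Every vertex lies in at most $\nu$ of the sets $U_i$. Thus a pair outside $\widehat H$ leaves at most $2\nu$ of them, and these pairs contribute at most $2\nu w$. ∎

### B.3 Proof of Proposition 4.1

We may assume $\Delta\le K\le N$. We estimate the terms of (1), using $\mathbb E|A|=\rho n$.

**The edge test.** Let $g=\max\{1,\lfloor N/(4K)\rfloor\}\ge N/(8K)$. Draw $g$ independent samples, each consisting of a pivoted window, labels and a uniform pair. Let $Z=1$ if none of the sampled pairs is a redundant edge. Then
$$\mathbb EZ=(1-p)^g,\qquad p=\mathbb EX/N\le\min\{1,2K/N\}.$$
On this range the derivative in $p$ has magnitude at least $g/2$. Estimating $\mathbb EZ$ within $g\Delta/(8N)$ thus determines $\mathbb EX$ within $\Delta/4$.

**The leader tests.** Consider the $O(\log n)$ levels $s=\rho,\rho/2,\dots$ with $sn>\Delta/4$. At level $s$, draw a pivoted window, labels and a uniform vertex $v$, conditioning the label of $v$ to lie in $(s/2,s]$. Let $Z=1$ if $v$ is a leader.

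The expected number of leaders with label in $(s/2,s]$ is $(sn/2)\mathbb EZ$. Precision $\Delta/(sn\cdot O(\log n))$ at each level gives total error $\Delta/4$. Leaders below the last level contribute at most another $\Delta/4$.

We will implement the tests with the following parameters for Lemma B.1, up to logarithmic factors.

| Test | $\eta$ | Classical $B$ | Quantum $B$ |
|---|---|---|---|
| Edge | $g\Delta/N$ | $g(W+hn)/N$ | $g(W+hK)/(\rho N)$ |
| Leader | $\Delta/(sn)$ | $(W+hn)/(sn)$ | $(W+hK)/(s^2n)$ |

Since $N/g\le8K$, $sn\le K$ and $K/\rho=\max\{K,n\}$, these values give the claimed bounds.

**Classical implementation.** Put $c(v)=\sum_uc_{uv}$. Exploring a component $C$ costs at most $\sum_{v\in C}c(v)$. By Lemma 3.2, $\mathbb E\sum_ec_e\le W+hn$.

For the leader test, explore the whole component of $v$. Distinct leaders have disjoint components, so $\mathbb E[ZT]\le4(W+hn)/(sn)$.

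For the edge test, first decide whether the sampled pair $e$ is in $H$. If it is, explore $H_{<e}$ from both endpoints, alternating single queries. Declare $e$ nonredundant as soon as one search exhausts a component that contains neither a mark nor the other endpoint. Declare it redundant if both searches finish without this happening.

An absent pair costs $c_e$, and a nonredundant edge costs $c_e+O(\sum_{v\in C_e}c(v))$. By (2), $\mathbb E[ZT]=O(\nu g(W+hn)/N)$. Redundant edges may cost more, but they force $Z=0$.

**Quantum networks.** Represent a pair $f$ by a *chain* of $|I|$ wires in series. The $j$th wire is labeled by the bit $(t_j,f)$ and has resistance $1/j$. A chain has resistance at most $1+\ln m$. If $f\notin H$, its chain contains an open wire of conductance $c_f$.

The *leader network* contains the chains of all pairs. Its source is $v$, and its sink is obtained by identifying all vertices with smaller labels.

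For a sampled pair $e=uv$, take the chains of all pairs before $e$ and identify the marked vertices. Make $v$ the sink. Join a new source to $u$ by the chain of $e$, with its resistances multiplied by $1/\rho$. The *edge network* consists of these $g$ networks in parallel.

In both tests, a closed source–sink path exists exactly when $Z=0$.

**Short paths.** Let $\zeta$ be a sufficiently small inverse polynomial in $nm$. Labels are independent of $H$. Except with probability $\zeta$, each breadth-first search from an endpoint of a sampled pair $e$ in $H_{<e}$ meets a mark or exhausts its component within $\widetilde O(1/\rho)$ vertices. A redundant sample then gives a closed path of resistance at most $\omega=\widetilde O(1/\rho)$.

Likewise, in the leader test, the search from $v$ meets a label below $s/2$ or exhausts its component within $\widetilde O(1/s)$ vertices. There we may take $\omega=\widetilde O(1/s)$.

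**Cheap cuts.** When $Z=1$, let $\tau_0$ be the least conductance of an open cut. When $Z=0$, put $\tau_0=0$.

For leaders, apply Lemma B.3 with $Y=A$ to their components in $H$. Each resulting set $U_i$ contains no label smaller than that of its leader, and all pairs leaving it are absent from $H$. It therefore defines an open cut. Summing over leaders gives
$$\mathbb E\tau_0=\widetilde O\big((W+hK)/(sn)\big).$$

For the edge test, fix the pivoted window and the labels. We sum cut conductances over all pairs $e$ that are not redundant edges of $H$, in three cases.

1. If $e\notin H$, cut its own chain, with conductance $\rho c_e$. These cuts total at most $\rho(w+hn)\le w+hK$.
2. If $e\in H$ is nonredundant in $\widehat H$, cut around its side in $\widehat H$. Every earlier pair leaving that side lies outside $\widehat H$. By (2), these cuts total at most $2\nu w$.
3. The remaining edges are redundant in $\widehat H$ but not in $H$, so there are at most $\beta(H)+|A|$ of them. Let $Y$ consist of their endpoints and $A$, and apply Lemma B.3 to their sides $C_e$ in $H$. Each resulting set contains exactly one endpoint of $e$ and no mark. Every earlier pair leaving it is absent from $H$, since it either lies outside $\widehat H$ or leaves the component $C_e$ of $H_{<e}$. These cuts total $O(\nu(w+h\beta(H)+h|A|))$.

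Conductances add over the $g$ parallel networks, so
$$\mathbb E\tau_0=\widetilde O\big(g(W+hK)/N\big).$$

**Running the quantum tests.** Apply Lemma B.2, amplified, with $\tau=1,2,4,\dots$ until $\tau$ exceeds the total conductance of the network. Output $1$ at the first rejection, and output $0$ if there is none.

Except with probability $2\zeta$, the output equals $Z$ and, when $Z=1$, the query count satisfies $T^2=\widetilde O(\omega(1+\tau_0))$. The query count is always polynomially bounded. For small enough $\zeta$, the exceptional event therefore has a negligible effect on both the mean output and $\mathbb E[ZT^2]$. Both bounds on $\mathbb E\tau_0$ above are at least one, so we obtain the quantum column of the table. ∎

### B.4 Proofs of the estimators

**Proof of Theorem 4.2.** Write $F=aS_1+\alpha F_{\psi/\alpha}$, omitting a term whose coefficient is zero.

Estimate $S_1$ within $\Delta/(2a)$ by Proposition 4.1, with $h=1$, $W=N$ and mean bound $\min\{N,K/a\}$. This costs $\widetilde O(\sqrt{(K+n)N}/\Delta)$ quantum or $\widetilde O(KN/\Delta^2)$ randomized queries.

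Since $\psi(x)/\alpha\le\min\{\phi(x),x^2\}$, we have $F_{\psi/\alpha}\le\min\{K,V'\}$. Estimate it within $\Delta/(2\alpha)$, using the pivot $T_1$, $h=m$ and $W=N+mV'$. Adding the two costs proves the theorem. ∎

**Proof of Theorem 4.3.** Put $h=\lfloor m/(2\kappa)\rfloor$, so that $m/(4\kappa)\le h\le m/2$. By Fact 2.1 and Lemma 3.1,
$$\Sigma:=\frac1m\sum_{|t-t'|<h}\beta(G_{[t,t']})\le\min\{2hS_1,mS_2\}\le\Sigma_0:=2\min\{hM,mV\}.$$

*Long windows.* Select a uniform residue class of times modulo $h$. From each selected time $t$, read every pair in both directions, until the first zero or distance $h-1$. This determines $G_{[t,t']}$ for all $|t-t'|<h$.

Every window of length at least $h$ is a union of such windows. Its contribution to $F$ is therefore known exactly. A graph has at most $\beta+n$ edges, so the expected cost is at most $(m/h)(2N+2hn+\Sigma_0)$. Abort if the cost exceeds $100$ times this bound.

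*Short windows.* Let $q=\Pr[|I|<h]$, a known number, and suppose $q>0$. Every short window lies in one of $\lceil m/h\rceil$ fixed intervals of length at most $2h$. The window $I$ lies in such an interval with probability at most $\phi(2h/m)\le\phi(y)$. Hence $q\le5\kappa\Delta^2/K$.

Given $R$ and the differences $T_i-T_1$, the pivot $T_1$ is uniform on $m-|I|+1$ times. Conditioned on $|I|<h$, each pivot thus has probability at most $2/m$. Lemma 3.2 gives the conditional bound $\mathbb Ew\le N+2\Sigma_0$.

Apply Proposition 4.1 to the conditional law, with mean bound $K/q$ and error $\Delta/q$. The cost is
$$\widetilde O\big(Kq(N+\Sigma_0+hn)/\Delta^2\big)=\widetilde O\big(\kappa(N+\Sigma_0+hn)\big).$$
Since $h=\Theta(m/\kappa)$, both parts have the claimed cost. ∎

**Proof of Corollary 4.4.** Start with the valid bound $U=N$ on $S_2$. While $U\ge8\Delta$, estimate $S_2$ within $U/8$ by Theorem 4.2. Halve $U$ if the estimate is at most $3U/8$, and stop otherwise. This yields a valid bound $V'\le\max\{8\Delta,4S_2\}$. Using $V'$, repeat the process for $F$ to obtain $K\le\max\{8\Delta,4F\}$. Then apply Theorem 4.2.

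Up to logarithms, the squared costs of a round in the two stages are
$$(1+n/U)(N/U+m)\qquad\text{and}\qquad(U+n)(N+mV')/U^2.$$
Both decrease in $U$. Every round has $U\ge\Delta$, and rounds of the first stage have $U\ge V'$. So each squared cost is $O((n+\Delta)(N+m(V'+\Delta))/\Delta^2)$, and there are $O(\log n)$ rounds. ∎

## Appendix C. Proofs for Section 5

**Upper bounds.** The quantum bound is Theorem 4.2 with $V'=2V$.

If $\kappa\le1$, the same theorem gives the randomized bound. If $\kappa\ge m/2$, read the whole input. Otherwise Theorem 4.3 suffices when $\alpha\ge1/2$.

In the remaining case, $\alpha<1/2$, we have $x_*=1$, $V=M$ and $K/\Delta^2\le2\kappa$. The cheaper of Theorems 4.2 and 4.3 then costs $\widetilde O(N\kappa+m(M+n)\min\{1,\alpha^2\kappa\})$, as required.

### C.1 Slots and decoys

Keep a star present at all times, and vary chords between its leaves. By Fact 2.1, $F$ is the sum of $\phi(\ell/m)$ over all maximal runs of presence of the chords, where $\ell$ is the run length.

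A *slot* is a block of $zm$ consecutive snapshots of one chord. Distinct slots of a chord are separated by a zero, and the chord is absent outside its slots. A chord can hold $\lfloor(m+1)/(zm+1)\rfloor\ge1/(2z)$ slots. A spanning star thus provides at least $N/(4z)$ slots.

A slot is *full* if all its bits are one, and then its weight is $u=\phi(z)$. A *decoy of period $k$* has zeros exactly on one residue class modulo $k$. Its *loss* is $u$ minus its weight. A decoy has linear weight at most $az$ and nonlinear weight at most $z\gamma(k/m)$. Therefore
$$\text{weight}\le2z\theta\ \ \text{ if }k\le mx_*,\qquad\text{loss}\ge\psi(z)/2\ \ \text{ if }k\le zm/2.\tag{3}$$
A decoy of period one has weight zero.

When $z=1$, we may subdivide an edge into a path of $\lambda$ edges. A decoy then places its zeros on one edge of the path. Circuit ranks are unaffected. There are now $k\lambda$ decoy *variants*, and each input bit is zero in at most one of them.

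We use three layouts, each with $J$ slots. In all of them $zm$ is an integer.

| Layout | Condition | $k$ | $\lambda$ | $J$ |
|---|---|---|---|---|
| Presence | $\phi(z)\ge zK/(2N)$ | $1$ | $1$ | $\lfloor N/(4z)\rfloor$ |
| Splitting | $mx_*\ge2$, $z\ge x_*$ | $\lfloor mx_*/2\rfloor$ | $1$ | $\lfloor M/(4z)\rfloor$ |
| Long-cycle | $K<n$, $m\ge2$, $z=1$ | $\lfloor m/2\rfloor$ | $1+\lfloor2n/K\rfloor$ | $\lfloor K/4\rfloor$ |

The last layout uses $\lceil n/2\rceil$ vertices for the star and the others for subdivision.

Put $b=K/(64u)$, so $b\ge2^{16}$. Every layout has the following properties.

- **The decoys have total weight at most $K/2$.** For Splitting this follows from (3). For the other layouts it is immediate.
- **We have $b\le J/4$.** For Presence this follows from its condition, and for Splitting from $u\ge z\theta$. For Long-cycle, $u=1$.
- **All losses lie in $[\sigma/4,\sigma]$ for some $\sigma\ge\alpha u$.** For Presence take $\sigma=u$. For Splitting with $x_*<1$, we have $\gamma(z)\ge\theta\ge a$ and hence $\psi(z)\ge u/2$, so again take $\sigma=u$. In the other cases $z=1$ and each decoy has two or three zeros. Its loss lies between $\alpha/2+2a/m$ and $\sigma:=\alpha+3a/m$.

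In particular, $b\sigma\ge16\Delta$.

### C.2 Randomized lower bound

**Lemma C.1.** *Every layout gives $\mathsf R=\Omega(k\lambda J\min\{1,b\sigma^2/\Delta^2\})$.*

*Proof.* Let $d=8\Delta/\sigma+120\sqrt b\le b$. Assign each slot an independent uniform variant. Independently make it full with probability $p$, and otherwise use that variant. We compare $p_0=b/J$ with $p_1=(b+d)/J$.

Condition on the variants. Under either law, $F$ has standard deviation at most $\sigma\sqrt{2b}$. The two means differ by at least $d\sigma/4=2\Delta+30\sigma\sqrt b$. By Chebyshev's inequality, with probability at least $0.98$ both of the following hold:

- at most $3b$ slots are full, so the promise holds;
- $F$ lies on the correct side of the midpoint of the means, at distance greater than $\Delta$.

An observer who sees the variants and the algorithm's output can thus identify $p$ with probability above $0.65$. By Pinsker's inequality, the two laws of the variants, coins and transcript together have divergence $\Omega(1)$.

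Each bit of a slot belongs to the one variant that can make it zero, if there is one. Call the first query to a bit of the slot's assigned variant a *hit*. A hit reveals whether the slot is full. All other answers are determined by the variants and the earlier hits.

Suppose the algorithm makes at most $Q$ queries. Until a slot is hit, its assigned variant is uniform among those not yet tried. While fewer than $k\lambda/2$ have been tried, a query hits with probability at most $2/(k\lambda)$. At most $2Q/(k\lambda)$ slots ever have that many tried. The expected number of hits is therefore at most $4Q/(k\lambda)$.

Each hit contributes divergence at most $(p_1-p_0)^2/(p_0(1-p_0))\le2d^2/(Jb)$. The chain rule gives $Q=\Omega(k\lambda Jb/d^2)$, which is the claim. ∎

We now obtain the three terms of Theorem 5.1. Note that $z\ge y$ implies $K\phi(z)/\Delta^2\ge\min\{1,\kappa\}$.

*Second term.* If $mx_*<2$, this term is at most twice the first term. Otherwise use Splitting with $z=\lceil m\max\{x_*,y\}\rceil/m$. For $x_*<1$, Lemma C.1 gives
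$$\Omega\big((mV/z)\min\{1,\kappa\}\big)=\Omega\big(m\min\{M,\kappa V\}\big).$$
For $x_*=1$, it gives $\Omega(mM\min\{1,\alpha^2K/\Delta^2\})$. Both suffice.

*First term.* Let $zm=\max\{\lceil my\rceil,\min\{m,2\}\}$. If Presence is admissible, it gives
$$\Omega\big((N/z)\min\{1,\kappa\}\big)=\Omega\big(N\min\{m,\kappa\}\big).$$
Otherwise $a+\gamma(z)<K/(2N)$. Then $z<1$, $\alpha>1/2$, $M=N$ and $mx_*\ge zm\ge2$. In this case Splitting has already established the second term, which is at least half the first.

*Third term.* If $K\ge n$, it is at most the second term, because $M\ge V\ge n$. If $m=1$, it is at most the first term. Otherwise Long-cycle gives $\Omega(mn\min\{1,\alpha^2K/\Delta^2\})$. ∎

### C.3 Quantum lower bound by counting

We use the following standard form of the adversary method.

**Lemma C.2.** *Let $(\mathbf G,\mathbf G')$ be a finitely supported random pair of promise inputs, possibly carrying auxiliary labels, whose statistics always differ by more than $2\Delta$. Let $p_i(\mathbf G)$ and $p'_i(\mathbf G')$ be the probabilities that the inputs differ at bit $i$, given the first and the second input respectively. Suppose $p_ip'_i\le\eta^2$ whenever a pair in the support differs at $i$. Then $\mathsf Q=\Omega(1/\eta)$.*

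*Proof.* Track the expected inner product of the algorithm's states on the two inputs. It starts at $1$. It ends with modulus at most $2\sqrt2/3$, because the sets of correct outputs are disjoint.

Let $q_i$ and $q'_i$ be the norms of the components that query bit $i$. One query changes the expectation by at most
$$\mathbb E\sum_{i\text{ differing}}2q_iq'_i\le\eta\,\mathbb E\sum_{i\text{ differing}}\Big(\frac{q_i^2}{p_i}+\frac{q_i'^2}{p'_i}\Big)\le2\eta.\qquad∎$$

Take any layout with $z=1$. Let $\sigma_0=1$ for Presence and $\sigma_0=\alpha/2$ otherwise, so every loss is at least $\sigma_0$. Put $d=\lfloor2\Delta/\sigma_0\rfloor+1\le\lfloor b\rfloor$.

Let $\mathbf G'$ have $\lfloor b\rfloor$ uniformly chosen full slots and independent uniform decoys elsewhere. Obtain $\mathbf G$ by turning $d$ random full slots into uniform decoys. Both inputs satisfy the promise, and their statistics differ by more than $2\Delta$.

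We have $p_i\le2d/J$ and $p'_i\le d/(\lfloor b\rfloor k\lambda)$. Lemma C.2 gives $\mathsf Q=\Omega(\sigma_0\sqrt{KJk\lambda}/\Delta)$. For the three layouts this is
$$\Omega(\sqrt{KN}/\Delta),\qquad\Omega(\alpha\sqrt{KmV}/\Delta),\qquad\Omega(\alpha\sqrt{Kmn}/\Delta).\tag{4}$$
If $mx_*<2$, then $mV\le2N$ and the first bound dominates the second. Thus (4) proves the quantum lower bound when $K\ge n$.

### C.4 Quantum lower bound by parity

**Lemma C.3.** *Let $K<n$. Suppose either $(M',k)=(N,1)$, or else $a<1/20$, $mx_*\ge40$ and $(M',k)=(M,\lfloor mx_*/40\rfloor)$. Then $\mathsf Q=\Omega(\sqrt{nM'k}/\Delta)$.*

*Proof.* Put $\mu=\min\{M',n\}\ge K$ and
$$d=\lfloor4\Delta\rfloor+1,\qquad L=\Big\lfloor\frac{\mu}{64d}\Big\rfloor,\qquad P=\Big\lceil\frac{M'}{16n}\Big\rceil,\qquad\lambda=1+\Big\lfloor\frac{2n}{M'}\Big\rfloor.$$
Since $d\le K/200$, we have $L\ge3$.

*Construction.* There are $d$ rings. Each ring has *ports* $(i,j)\in\mathbb Z_L\times\mathbb Z_2$ and hidden bits $\pi_i$. Its *link* $(i,j)$ runs from port $(i,j)$ to port $(i+1,j+\pi_i)$.

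Partition the $2dL\le\mu/32$ links into blocks of size $P$, the last possibly smaller. Give each block a private *pool* of $2P$ vertices. Route each link through its own vertex of its block's pool, as a path of two edges. The resulting graph has two cycles in a ring if $\sum_i\pi_i$ is even, and one if it is odd.

A pair is *eligible* if it joins a vertex in some link's pool to one of that link's three possible end ports. There are at most $6P\mu/32\le M'/4$ eligible pairs. Those used by the routes are full. The others are decoys of period $k$, and ineligible pairs are always absent. Subdivide every eligible pair into $\lambda$ edges.

Ports and pools use at most $3\mu/32+2P\le n/2$ vertices, and subdivision uses at most $n/2$. A surviving decoy adds at most one to the circuit rank. By (3), every configuration therefore has $F\le2d+K/2\le K$.

*The random pair.* A *move* chooses a uniform index $i$ independently in each ring and flips $\pi_i$. It reroutes the two links with that index through uniformly chosen, distinct, previously unused vertices of their pools. The $4d$ released pairs become independent uniform decoys.

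Each pool has a fixed number of unused vertices, and this number is at least $P$. So moves are always possible, and each move has the same probability as its reverse. Let $\mathbf G$ be a uniform configuration with all rings odd, and obtain $\mathbf G'$ by a move. Then, given $\mathbf G'$, the configuration $\mathbf G$ is also the result of a random move.

*The gap.* No decoy survives a window of length at least $k$. On such a window, the circuit rank of $\mathbf G'$ exceeds that of $\mathbf G$ by $d$. On a shorter window, the difference is at least $-4d$.

Shorter windows do not exist if $k=1$. Otherwise their probability is at most $a+2k/m\le1/10$. Hence $F(\mathbf G')-F(\mathbf G)\ge d/2>2\Delta$.

*The adversary bound.* A differing bit belongs to a pair that is full in one configuration and a decoy in the other.

Starting from the configuration where it is full, the move must select its link and the one variant that zeroes this bit. This has probability at most $1/(Lk\lambda)$.

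Starting from the other configuration, the move must select one of the two indices incident to its port. It must then route the relevant link through its pool vertex. This has probability at most $2/(LP)$.

Lemma C.2 gives $\mathsf Q=\Omega(L\sqrt{Pk\lambda})$. Finally, $L=\Omega(\mu/\Delta)$, $P\ge M'/(16\mu)$ and $\lambda\ge n/\mu$, which proves the claim. ∎

For $K<n$, the first case of Lemma C.3 gives $\Omega(\sqrt{nN}/\Delta)$. It remains to prove $\Omega(\alpha\sqrt{nmV}/\Delta)$.

- If $mx_*<40$, then $mV\le40N$, so the bound just proved suffices.
- If $mx_*\ge40$ and $a\ge1/20$, then $V\le M\le20K$, so the third bound in (4) suffices.
- Otherwise the second case of Lemma C.3 applies.

This completes the proof of Theorem 5.1. ∎
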